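\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\LE}{\mathrm{LE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Stochastic Riccati--Volterra equations]{Backward stochastic Riccati--Volterra equations in general filtration and time-inconsistent linear-quadratic control}
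\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the backward stochastic Riccati--Volterra equation, which describes the closed-loop equilibria of a time-inconsistent linear-quadratic control problem with random coefficients. It is a matrix equation whose driver is quadratic in the martingale part and depends on the whole future of that martingale. We prove that it has exactly one solution on any time interval, provided that the weights are Lipschitz in the time of evaluation and the cost of every agent is uniformly convex. The filtration is general, the control may enter the diffusion, the weights may be indefinite, and nothing is assumed to be small. It follows that the control problem has a unique equilibrium feedback, and that the equilibria of the approximating games with finitely many agents converge to it with order $1/2$.
\end{abstract}

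\section{Introduction}\label{sec1}

Fix $T>0$ and a filtered probability space $(\Omega,\FF,\mathbb P,\mathbb F)$ carrying a $d$-dimensional $\mathbb F$-Brownian motion $W$. The filtration may be larger than the one generated by $W$. Given bounded progressively measurable matrices $A,B,C^j,D^j$, consider the system in $\R^n$
\begin{equation}\label{state}
dX_s=(A_sX_s+B_su_s)\,ds+(C^j_sX_s+D^j_su_s)\,dW^j_s,\quad s\in[t,T],\quad X_t=x,
\end{equation}
with an $\R^m$-valued control $u$. A repeated index $j$ is always summed from $1$ to $d$. For $\theta\in[0,T]$ define the cost
\begin{equation}\label{cost}
J(\theta;t,x;u)=E_t\Big(\langle G(\theta)X_T,X_T\rangle+\int_t^TN(\theta,s)[X_s,u_s]\,ds\Big).
\end{equation}
Here $E_t=E(\cdot|\FF_t)$, the weights $G$ and $N$ are random symmetric matrices, and
\[
N=\begin{pmatrix}Q&S^\top\\ S&R\end{pmatrix},\qquad N[x,u]=\langle Qx,x\rangle+2\langle Sx,u\rangle+\langle Ru,u\rangle .
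\]
The agent who acts at time $t$ ranks controls by $J(t;t,x;\cdot)$. When the weights vary with $\theta$, as they do under non-exponential discounting, a plan that is optimal today is abandoned tomorrow. Following Strotz \cite{St}, one then looks for an {\em equilibrium}. This is a feedback $u=\Theta X$ from which no agent gains, to first order, by deviating for a short time. It leads to the {\em backward stochastic Riccati--Volterra equation}
\begin{align}
P^\theta_t&=G(\theta)+\int_t^T\big(\cL^\Theta_s(P^\theta_s,\Lambda^\theta_s)+N(\theta,s)[\Theta_s]\big)\,ds-\int_t^TdM^\theta_s,\label{rv1}\\
\Theta_s&=-\big(R(s,s)+D^{j\top}_sP^s_sD^j_s\big)^{-1}\big(S(s,s)+B_s^\top P^s_s+D^{j\top}_s(P^s_sC^j_s+\Lambda^{s,j}_s)\big).\label{rv2}
\end{align}
In it $M^\theta$ is a martingale, $\Lambda^{\theta,j}_s\,ds=d\langle M^\theta,W^j\rangle_s$, and, with $A^\Theta=A+B\Theta$ and $C^{\Theta,j}=C^j+D^j\Theta$,
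\begin{align*}
\cL^\Theta(P,\Lambda)&=PA^\Theta+(A^\Theta)^\top P+(C^{\Theta,j})^\top PC^{\Theta,j}+\Lambda^jC^{\Theta,j}+(C^{\Theta,j})^\top\Lambda^j,\\
N[\Theta]&=Q+S^\top\Theta+\Theta^\top S+\Theta^\top R\Theta .
\end{align*}

Two special cases have been studied at length. If the weights do not depend on $\theta$, then \eqref{rv1}--\eqref{rv2} is the stochastic Riccati equation of Bismut \cite{Bi}. Its solvability remained open for more than two decades. It was proved by Tang \cite{Ta} for nonnegative weights and by Sun, Xiong and Yong \cite{SXY} for uniformly convex costs, in both cases for a Brownian filtration. If the weights depend on $\theta$ but all the data are deterministic, then the martingales vanish. Yong \cite{Y1,Y2} derived the resulting equation from games with finitely many agents. He solved it for nonnegative weights under further conditions, such as monotonicity in $\theta$; see also \cite{DL,Wa}. Random coefficients appear in the work of Hu, Jin and Zhou \cite{HJZ}, which concerns the different notion of open-loop equilibrium and proves existence for a scalar state.

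Our aim is to settle the solvability problem when both difficulties are present. As far as we know, it has been open even for a Brownian filtration, nonnegative weights and hyperbolic discounting. The theory of backward Volterra equations with the diagonal term $\Lambda^s_s$ does not reach it. Hern\'andez and Possama\"i \cite{HP1} require Lipschitz generators, Hern\'andez \cite{He} allows quadratic growth for small data, and Lei and Pun \cite{LP} require bounded Malliavin derivatives. In the non-Markovian theory of equilibria in \cite{HP2}, well-posedness is obtained only for uncontrolled volatility. The recent papers \cite{De,PR,WYZZ} treat other models: they concern, respectively, the discretization of a given smooth Markov equilibrium, state-dependent preferences, and relaxed Markov equilibria.

Our main result (Theorem \ref{main}) states that \eqref{rv1}--\eqref{rv2} has a unique solution for every $T>0$. We assume only that the weights are bounded and Lipschitz in $\theta$, and that for some $\delta>0$,
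\begin{equation}\label{uc}
EJ(t;t,0;u)\ge\delta E\int_t^T|u_s|^2\,ds\quad\text{for all $t$ and all square integrable $u$}.
\end{equation}
This is the condition of \cite{SXY}, imposed on each agent separately. The solution is the unique equilibrium feedback (Theorem \ref{eqthm}), and it is the limit of the equilibria of Yong's games (Theorem \ref{games}). The proofs do not use \cite{SXY,Ta}, so they also recover the existence results of those papers, now in a general filtration. Costs that involve the initial state or conditional expectations of the state are a different source of time inconsistency, and we do not treat them.

The method grows out of the paper of Klimsiak and Rzymowski \cite{KR} on BSDEs whose driver depends on the future of the martingale part. Disproving a conjecture from \cite{LLQ}, they showed that such a driver need not be local in time. It suffices that, for every $t$, its increments on $[t,T]$ are controlled by the increments of the martingale on $[t,T]$. One then iterates on the whole of $[0,T]$. The errors on consecutive time blocks satisfy a triangular system of inequalities, and only the diagonal of this system has to be small.

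Our problem is of this kind. The process $V_t=P^t_t$ solves Bismut's equation with an additional term $w_t$, a functional of $V$ and its martingale part on $[t,T]$. The theorem of \cite{KR} does not apply, because the driver is quadratic and matrix-valued. We recover its mechanism in three steps. First, we measure the tails in BMO norms, in which $w$ is Lipschitz. Second, we iterate the map given by the right-hand side of \eqref{rv2}; near an approximate solution this makes the diagonal of the triangular system small (Lemma \ref{tail}). Third, we deduce from \eqref{uc} an a priori bound that is {\em linear} in the future energy of the feedback, and this allows us to deform the weights in steps of fixed size.

Several other ingredients are borrowed. The equation for the diagonal with an additional term comes from \cite{BKM,EL,HP2}, and our reading of $\Lambda^s_s$ follows Hamaguchi \cite{Ha}. The iteration is Kleinman's policy improvement \cite{Kl}. The use of BMO for quadratic systems follows Tevzadze \cite{Te}, continuation arguments for backward equations go back to Hu and Peng \cite{HuP}, and the inverse of the unknown matrix is used in \cite{QZ}.

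Section \ref{sec2} fixes the notation and the hypotheses, and Section \ref{sec3} gives examples. Section \ref{sec4} deals with the linear equation obtained by freezing the feedback. In Section \ref{sec5} we define solutions and derive the a priori estimates. The main result is proved in Section \ref{sec6} and applied to equilibria in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
The filtration satisfies the usual conditions, and $\FF_0$ need not be trivial. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\mathbb S^n$ for the symmetric $n\times n$ matrices with their usual order, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. Relations between progressively measurable processes are understood $ds\otimes d\mathbb P$-a.e. For such a process $\zeta$, for $0\le a\le b\le T$ and $p=1,2$, put
\[
\|\zeta\|_{p;a,b}=\sup_{a\le t\le b}\Big\|E_t\int_t^b|\zeta_s|^p\,ds\Big\|_\infty^{1/p},\qquad \|\zeta\|_{\infty;a,b}=\sup_{a\le t\le b}\|\zeta_t\|_\infty .
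\]
We abbreviate $\|\zeta\|_{p;t,T}$ to $\|\zeta\|_{p;t}$; these {\em tail norms} are nonincreasing in $t$. The processes with $\|\zeta\|_{2;0}<\infty$ form the Banach space $\bmo$. Clearly $\|\zeta\eta\|_{1;a,b}\le\|\zeta\|_{2;a,b}\|\eta\|_{2;a,b}$.

We use two classical inequalities (cf.\ \cite[Chapter 2]{Ka}). For continuous adapted $U\ge0$,
\begin{equation}\label{fef}
E_t\int_t^bU_s|\zeta_s|\,ds\le\|\zeta\|_{1;t,b}\,E_t\sup_{t\le s\le b}U_s,\qquad E\Big(\int_0^T|\zeta_s|\,ds\Big)^2\le2\|\zeta\|_{1;0}^2 .
\end{equation}
For the first, write $U_s=\int_0^\infty\mathbf 1_{\{U_s>y\}}dy$ and condition at the first time $U$ exceeds $y$. For the second, write the square as $2\int_0^T|\zeta_s|\int_s^T|\zeta_r|\,dr\,ds$ and condition at $s$.

If $M$ is a locally square integrable $\mathbb S^n$-valued local martingale, its {\em density} $\Lambda=(\Lambda^j)_{j\le d}$ is defined by $d\langle M,W^j\rangle_s=\Lambda^j_s\,ds$. By the Kunita--Watanabe decomposition, $|\Lambda_s|^2ds\le d\langle M\rangle_s$, where the bracket is summed over the entries of $M$.

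A {\em control} on $[t,T]$ is a progressively measurable $\R^m$-valued process with $\int_t^T|u_s|^2ds<\infty$ a.s. Those with $E\int_t^T|u_s|^2ds<\infty$ form the space $\cU_t$. The initial state $x$ in \eqref{state} may be any square integrable $\FF_t$-measurable vector.

\subsection{Assumptions on the data}
Throughout the paper we assume that there are $L,\delta>0$ such that:
\begin{enumerate}
\item[(H1)] $A,B,C^j,D^j$ are progressively measurable and bounded by $L$.
\item[(H2)] For each $\theta\in[0,T]$, $N(\theta,\cdot)$ is progressively measurable with values in $\mathbb S^{n+m}$, and $G(\theta)$ is $\FF_T$-measurable with values in $\mathbb S^n$. Both are bounded by $L$ and are $L$-Lipschitz in $\theta$, for every $(s,\omega)$.
\item[(H3)] Inequality \eqref{uc} holds for all $t\in[0,T]$ and $u\in\cU_t$.
\end{enumerate}
Only the values of $N(\theta,s)$ with $\theta\le s$ matter. If no others are given, put $N(\theta,s)=N(s,s)$ for $\theta>s$.

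By $c_0$ we denote constants depending only on $n,m,d,T,L,\delta$. Constants denoted by $c$ may also depend on the number $K$ of Definition \ref{adm}. Both may change from line to line.

For every control $u$ and every stopping time $\tau$ with values in $[t,T]$, we have the standard estimate
\begin{equation}\label{sde}
E_t\sup_{t\le s\le\tau}|X_s|^2\le c_0\Big(|x|^2+E_t\int_t^\tau|u_s|^2\,ds\Big).
\end{equation}
Let $\theta\le t$ and $u\in\cU_t$. Applying (H3) at time $\theta$ to $u\mathbf 1_\Gamma\mathbf 1_{[t,T]}$ with $\Gamma\in\FF_t$ gives the first of the inequalities
\begin{equation}\label{coer}
\begin{split}
J(\theta;t,0;u)&\ge\delta E_t\int_t^T|u_s|^2\,ds,\\
J(\theta;t,x;u)&\ge\frac\delta2E_t\int_t^T|u_s|^2\,ds-c_0|x|^2 .
\end{split}
\end{equation}
The second follows by splitting $X$ into the solutions with data $(x,0)$ and $(0,u)$, and using \eqref{sde} and Young's inequality.

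\section{Examples of data satisfying (H3)}\label{sec3}

In all the examples the data may depend on the path of $W$ and on other sources of randomness, such as a regime process or a default time.

\begin{example}[Non-exponential discounting]
Let $h:[0,T]\to(0,\infty)$ be Lipschitz, for instance $h(r)=(1+\alpha r)^{-1}$. Put $N(\theta,s)=h(|s-\theta|)N_s$ and $G(\theta)=h(T-\theta)G$, where $N$ and $G$ are bounded, $N\ge\diag(0,\gamma I)$ with $\gamma>0$, and $G\ge0$. Then (H2) and (H3) hold with $\delta=\gamma\min h$. The function $h$ need not be monotone.
\end{example}

\begin{example}[No running cost of control]\label{free}
Let $N\ge0$, $G\ge\gamma I$ and $D^{j\top}D^j\ge\gamma I$, so that $R=0$ is allowed. For $\zeta=(C^jX+D^ju)_{j\le d}$ we have $|u|\le a(|\zeta|+|X|)$ with a constant $a$. It\^o's formula for $e^{\beta s}|X_s|^2$ with large $\beta$ bounds $E\int_t^T(|\zeta|^2+|X|^2)\,ds$ by a multiple of $E|X_T|^2$. This gives (H3).
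\end{example}

\begin{example}[Negative weights]
Let $dX=u\,dW$ in dimension one, $Q=S=0$ and $G\ge\gamma>0$. For $x=0$ we have $EX_T^2=E\int_t^Tu^2ds$. Hence (H3) holds as soon as $R\ge\delta-\gamma$, and $R$ may be negative.
\end{example}

\begin{example}[Moving targets]
Bounded inhomogeneous terms in \eqref{state} and linear terms in \eqref{cost} are included by adding to $X$ a constant coordinate equal to $1$. In (H3) this coordinate equals $0$, so the hypothesis concerns only the homogeneous problem. Together with Example \ref{free}, this covers quadratic hedging in an incomplete market of a bounded target $\xi(\theta)$ that is revised in a Lipschitz way.
\end{example}

\section{Linear equations with a frozen feedback}\label{sec4}

A {\em feedback} is a progressively measurable $\R^{m\times n}$-valued process $\Theta$ with $\int_0^T|\Theta_s|^2ds<\infty$ a.s. The linear equation
\[
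d\Phi_s=A^\Theta_s\Phi_s\,ds+C^{\Theta,j}_s\Phi_s\,dW^j_s,\qquad\Phi_0=I,
\]
has a unique continuous solution. It is invertible, and its inverse is again an It\^o process. Put $\Phi_{t,s}=\Phi_s\Phi_t^{-1}$, so that $X_s=\Phi_{t,s}x$ is the state under the control $u=\Theta X$.

\begin{definition}\label{adm}
Let
\[
k_\Theta(t)=\sup_{t\le s\le T}\Big\|E_s\int_s^T|\Theta_r\Phi_{s,r}|^2\,dr\Big\|_\infty .
\]
The feedback $\Theta$ is {\em admissible} if $k_\Theta(0)<\infty$. We write $\Theta\in\cA_K$ if $k_\Theta(0)\le K$.
\end{definition}

By \eqref{sde},
\begin{equation}\label{flow}
E_t\sup_{t\le s\le T}|\Phi_{t,s}|^2\le c_0(1+k_\Theta(t)).
\end{equation}
Given $\mathbb S^n$-valued data, namely a bounded $\FF_T$-measurable $\xi$ and a progressively measurable $F$, we denote by $\LE(\Theta;\xi,F)$ the equation
\[
P_t=\xi+\int_t^T\big(\cL^\Theta_s(P_s,\Lambda_s)+F_s\big)\,ds-\int_t^TdM_s,\quad t\in[0,T].
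\]
A solution consists of a bounded c\`adl\`ag adapted $\mathbb S^n$-valued process $P$ and a local martingale $M$ with $M_0=0$ and density $\Lambda$. The jumps of $M$ are bounded, so the density is well defined. Linear systems with coefficients in $\bmo$ can be ill posed \cite[Section 2]{JZ}; here admissibility excludes this.

\begin{lemma}\label{rep}
Let $\Theta$ be admissible and $\sup_t\|E_t\int_t^T|\Phi_{t,s}^\top F_s\Phi_{t,s}|\,ds\|_\infty<\infty$. Then $\LE(\Theta;\xi,F)$ has a unique solution, and for $t\le b\le T$,
\begin{equation}\label{repf}
P_t=E_t\Big(\Phi_{t,b}^\top P_b\Phi_{t,b}+\int_t^b\Phi_{t,s}^\top F_s\Phi_{t,s}\,ds\Big).
\end{equation}
\end{lemma}
\begin{proof}
If $P$ is bounded and $dP=-H\,ds+dM$, then by It\^o's formula
\begin{equation}\label{conj}
\Phi_t^\top P_t\Phi_t-\int_0^t\Phi_s^\top\big(\cL^\Theta_s(P_s,\Lambda_s)-H_s\big)\Phi_s\,ds
\end{equation}
is a local martingale. For a solution of the equation, this process equals $\Phi^\top P\Phi+\int_0^\cdot\Phi^\top F\Phi\,ds$, and by \eqref{flow} it is dominated by an integrable variable. This gives \eqref{repf} and uniqueness.

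Conversely, let $Y+\int_0^\cdot\Phi^\top F\Phi\,ds$ be the c\`adl\`ag martingale for which $Y_T=\Phi_T^\top\xi\Phi_T$, and put $P=(\Phi^{-1})^\top Y\Phi^{-1}$. Then \eqref{repf} holds with $b=T$ and $P_T=\xi$, so $P$ is bounded. By the product rule, $dP=-H\,ds+dM$ for some process $H$ and some local martingale $M$. Comparing with \eqref{conj}, we get $H=\cL^\Theta(P,\Lambda)+F$.
\end{proof}

\begin{lemma}\label{bmo}
If $\Theta\in\cA_K$, then $\|\Theta\|_{2;0}\le c$.
\end{lemma}
\begin{proof}
By Lemma \ref{rep}, $\LE(\Theta;I,\Theta^\top\Theta)$ has a solution $\Pi$, and
\[
\langle\Pi_tx,x\rangle=E_t\Big(|X_T|^2+\int_t^T|u_s|^2\,ds\Big),\qquad X=\Phi_{t,\cdot}x,\quad u=\Theta X .
\]
For $c_0$ large enough, $e^{c_0s}|X_s|^2+\int_t^se^{c_0r}|u_r|^2dr$ is a submartingale. Together with \eqref{flow}, this shows that $c^{-1}I\le\Pi\le cI$.

Put $Y=\Phi^\top\Pi\Phi$, so that $Y+\int_0^\cdot\Phi^\top\Theta^\top\Theta\Phi\,ds$ is a martingale. For $\varphi\in\R^{n\times n}$ and positive definite $y$, let
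\[
\psi(\varphi,y)=\tr(\varphi y^{-1}\varphi^\top)=\sup_{a\in\R^{n\times n}}\big(2\tr(a^\top\varphi)-\tr(aya^\top)\big).
\]
This function is smooth and convex, and $\psi(\Phi,Y)=\tr\Pi^{-1}$. In It\^o's formula for $\psi(\Phi,Y)$, the second order term and the jump term are nondecreasing. Computing the first order terms, we find that
\[
\tr\Pi_t^{-1}-\int_0^t\big(2\tr(A^\Theta_s\Pi_s^{-1})+|\Theta_s\Pi_s^{-1}|^2\big)\,ds
\]
is the sum of a local martingale and a nondecreasing process. The integrand is at least $\frac12|\Theta\Pi^{-1}|^2-c$, and $\tr\Pi^{-1}$ is bounded. Localization and monotone convergence give $\|\Theta\Pi^{-1}\|_{2;0}\le c$. Finally, $|\Theta|\le|\Theta\Pi^{-1}||\Pi|$.
\end{proof}

\begin{proposition}\label{lin}
Let $\Theta\in\cA_K$ and $\|F\|_{1;0}<\infty$. Then $\LE(\Theta;\xi,F)$ has a unique solution, $M$ is a square integrable martingale, and for $0\le a\le b\le T$,
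\begin{align}
\|P\|_{\infty;a,b}&\le c\big(\|P_b\|_\infty+\|F\|_{1;a,b}\big),\label{lin1}\\
\|\Lambda\|_{2;a,b}^2&\le c\,\|P\|_{\infty;a,b}\big(\|P\|_{\infty;a,b}+\|F\|_{1;a,b}\big).\label{lin2}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{fef} and \eqref{flow}, Lemma \ref{rep} applies, and \eqref{repf} gives \eqref{lin1}. Put $p=\|P\|_{\infty;a,b}$ and note that
\[
|\cL^\Theta(P,\Lambda)|\le c_0(1+|\Theta|^2)|P|+c_0(1+|\Theta|)|\Lambda| .
\]
Let $t\in[a,b]$, and let $\tau\in[t,b]$ be a stopping time such that $M-M_t$ is square integrable on $[t,\tau]$. By It\^o's formula for $|P|^2$, Young's inequality and Lemma \ref{bmo},
\[
E_t\big([M]_\tau-[M]_t\big)\le cp^2+2p\|F\|_{1;a,b}+\frac12E_t\int_t^\tau|\Lambda_s|^2\,ds .
\]
The last term is at most half of the left-hand side. We absorb it and let $\tau\uparrow b$.
\end{proof}

Now let $N$ be a bounded progressively measurable $\mathbb S^{n+m}$-valued process with blocks $Q,S,R$. Let $\Theta\in\cA_K$, and let $P$ solve $\LE(\Theta;\xi,N[\Theta])$. We attach to these data the {\em curvature} $\cR$ and the {\em residual} $\cG$:
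\begin{equation}\label{RG}
\cR=R+D^{j\top}PD^j,\qquad\cG=\cR\Theta+S+B^\top P+D^{j\top}(PC^j+\Lambda^j).
\end{equation}
By Lemma \ref{bmo} and Proposition \ref{lin}, $\cR$ is bounded and $\cG\in\bmo$. The bounds have the form $c(\sup|N|+\|\xi\|_\infty)$.

\begin{lemma}\label{sq}
\textnormal{(i)} Let $u\in\cU_t$, let $X$ solve \eqref{state}, and put $v=u-\Theta X$. For every stopping time $\tau\in[t,T]$,
\begin{multline*}
E_t\Big(\langle P_\tau X_\tau,X_\tau\rangle+\int_t^\tau N_s[X_s,u_s]\,ds\Big)\\
=\langle P_tx,x\rangle+E_t\int_t^\tau\big(\langle\cR_sv_s,v_s\rangle+2\langle\cG_sX_s,v_s\rangle\big)\,ds .
\end{multline*}
\textnormal{(ii)} Let $\Theta'$ be admissible, let $N'$ be another bounded weight, and let $P'$ solve $\LE(\Theta';\xi,N'[\Theta'])$. Then, with $\Delta=\Theta'-\Theta$, the process $P'-P$ solves
\[
\LE\big(\Theta';0,\ \Delta^\top\cR\Delta+\Delta^\top\cG+\cG^\top\Delta+(N'-N)[\Theta']\big).
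\]
\end{lemma}
\begin{proof}
(i) We have $dX=(A^\Theta X+Bv)\,ds+(C^{\Theta,j}X+D^jv)\,dW^j$. So the drift of $\langle PX,X\rangle$ equals
\[
-\langle N[\Theta]X,X\rangle+2\big\langle\big(B^\top P+D^{j\top}(PC^{\Theta,j}+\Lambda^j)\big)X,v\big\rangle+\langle D^{j\top}PD^jv,v\rangle .
\]
Adding $N[X,u]=\langle N[\Theta]X,X\rangle+2\langle(S+R\Theta)X,v\rangle+\langle Rv,v\rangle$, we obtain $\langle\cR v,v\rangle+2\langle\cG X,v\rangle$. By \eqref{fef} and \eqref{sde}, $\Theta X$ and $\cG X$ are square integrable. Hence the local martingale in It\^o's formula is dominated by an integrable variable, and (i) follows.

(ii) Expanding in $\Delta$ gives
\[
\cL^{\Theta'}(P,\Lambda)+N[\Theta']-\cL^\Theta(P,\Lambda)-N[\Theta]=\Delta^\top\cR\Delta+\Delta^\top\cG+\cG^\top\Delta .
\]
It remains to subtract the two equations.
\end{proof}

\begin{lemma}\label{open}
Let $\Theta\in\cA_K$.

\textnormal{(i)} For every control $u$ and stopping time $\tau\in[t,T]$, with $v=u-\Theta X$,
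\[
E_t\Big(\sup_{t\le s\le\tau}|X_s|^2+\int_t^\tau|u_s|^2\,ds\Big)\le c\Big(|x|^2+E_t\int_t^\tau|v_s|^2\,ds\Big).
\]

\textnormal{(ii)} There are $r,K'>0$, depending only on $K$ and $n,m,d,T,L,\delta$, such that $\|\Theta'-\Theta\|_{2;0}\le r$ implies $\Theta'\in\cA_{K'}$.
\end{lemma}
\begin{proof}
(i) Let $\tau_k$ be the minimum of $\tau$ and the first time at which $\int_t^\cdot|u|^2ds$ reaches $k$. Apply Lemma \ref{sq}(i) to the control $u\mathbf 1_{[t,\tau_k]}$, with $N=\diag(0,I)$ and $\xi=0$. Here $P\ge0$, so
\[
E_t\int_t^{\tau_k}|u|^2\,ds\le c|x|^2+E_t\int_t^{\tau_k}\big(c|v|^2+2|\cG X||v|\big)\,ds .
\]
By \eqref{fef} and \eqref{sde}, $E_t\int_t^{\tau_k}|\cG X|^2ds\le c(|x|^2+E_t\int_t^{\tau_k}|u|^2ds)$. We use Young's inequality, absorb the finite term $E_t\int_t^{\tau_k}|u|^2ds$, and let $k\to\infty$. The supremum is then bounded by \eqref{sde}.

(ii) Take $u=\Theta'X$ and $\tau_k$ as above, with $\tau=T$. By \eqref{fef},
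\[
E_t\int_t^{\tau_k}|v|^2\,ds\le r^2E_t\sup_{t\le s\le\tau_k}|X_s|^2<\infty .
\]
Let $c$ be the constant in (i) and choose $r$ with $cr^2=1/2$. Then $E_t\int_t^{\tau_k}|u|^2ds\le2c|x|^2$. Letting $k\to\infty$ and summing over a basis of $\R^n$, we get the claim with $K'=2nc$.
\end{proof}

\section{Definition of a solution and a priori estimates}\label{sec5}

Let $\Theta\in\cA_K$. For $\theta\in[0,T]$, let $P^\theta$ solve $\LE(\Theta;G(\theta),N(\theta,\cdot)[\Theta])$, which is \eqref{rv1}. Denote by $\Lambda^\theta$, $\cR^\theta$ and $\cG^\theta$ the associated density, curvature and residual. By \eqref{repf}, $\langle P^\theta_tx,x\rangle=J(\theta;t,x;\Theta X)$.

Let $\dot N$ and $\dot G$ be the derivatives of the weights in $\theta$, defined entrywise as the upper limits of the right difference quotients with step $1/k$ (and as $0$ at $\theta=T$). They are bounded and jointly measurable, and $\dot N(\theta,\cdot)$ is progressively measurable. Let $\dot P^\theta$ solve $\LE(\Theta;\dot G(\theta),\dot N(\theta,\cdot)[\Theta])$. By \eqref{repf}, $\dot P^s_s=E_s\Gamma_s$, where
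\[
\Gamma_s=\Phi_{s,T}^\top\dot G(s)\Phi_{s,T}+\int_s^T\Phi_{s,r}^\top\dot N(s,r)[\Theta_r]\Phi_{s,r}\,dr .
\]
The process $\Gamma$ is jointly measurable. Its optional projection therefore provides a progressively measurable process $w$ such that
\[
w_s=\dot P^s_s\quad\text{a.s., for every }s\in[0,T].
\]
From \eqref{flow}, \eqref{repf} and (H2) we get, for all $s,\theta,\theta'$,
\begin{equation}\label{wb}
\|w_s\|_\infty\le c_0(1+k_\Theta(s)),\qquad\|P^\theta_s-P^{\theta'}_s\|_\infty\le c_0|\theta-\theta'|(1+k_\Theta(s)).
\end{equation}
In particular, we may take $w$ bounded. Put
\[
\bar N_s=N(s,s)-\diag(w_s,0),
\]
and let $V$ solve $\LE(\Theta;G(T),\bar N[\Theta])$. We denote its density by $Z$, its curvature by $\bar\cR$ and its residual by $\bar\cG$. The next result identifies $(V,Z)$ with the diagonal of $(P^\theta,\Lambda^\theta)$.

\begin{proposition}\label{diag}
Let $\Theta\in\cA_K$. Then $V_t=P^t_t$ a.s.\ for every $t$. Moreover, for $0\le t<b\le T$,
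\begin{align}
\|P^t-V\|_{\infty;t,b}+\|\Lambda^t-Z\|_{2;t,b}&\le c(b-t),\label{d1}\\
\|\cR^t-\bar\cR\|_{\infty;t,b}+\|\cG^t-\bar\cG\|_{2;t,b}&\le c(b-t).\label{d2}
\end{align}
\end{proposition}
\begin{proof}
We have $G(T)-G(t)=\int_t^T\dot G(s)\,ds$ and $N(r,r)-N(t,r)=\int_t^r\dot N(s,r)\,ds$. Since $\Phi_{t,r}=\Phi_{s,r}\Phi_{t,s}$, Fubini's theorem gives
\begin{multline*}
E_t\Big(\Phi_{t,T}^\top(G(T)-G(t))\Phi_{t,T}+\int_t^T\Phi_{t,r}^\top\big(N(r,r)-N(t,r)\big)[\Theta_r]\Phi_{t,r}\,dr\Big)\\
=E_t\int_t^T\Phi_{t,s}^\top\Gamma_s\Phi_{t,s}\,ds=E_t\int_t^T\Phi_{t,s}^\top w_s\Phi_{t,s}\,ds .
\end{multline*}
By \eqref{repf}, this says that $V_t=P^t_t$.

The process $P^t-V$ solves the linear equation with free term
\[
F_s=\big(N(t,s)-N(s,s)\big)[\Theta_s]+w_s .
\]
By (H2), Lemma \ref{bmo} and \eqref{wb}, $\|F\|_{1;t,b}\le c(b-t)$. Also $\|P^t_b-V_b\|_\infty=\|P^t_b-P^b_b\|_\infty\le c(b-t)$. Proposition \ref{lin} now yields \eqref{d1}, and \eqref{d2} follows from \eqref{RG} and Lemma \ref{bmo}.
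\end{proof}

By \eqref{d1}, $\eps^{-1}E\int_t^{t+\eps}|\Lambda^t_s-Z_s|^2ds\to0$ as $\eps\downarrow0$, for every $t<T$. By the Lebesgue differentiation theorem this property determines $Z$. It is the sense in which $Z_s=\Lambda^s_s$ (cf.\ \cite{Ha}).

\begin{lemma}\label{pos}
Let $\Theta$ be admissible. Then $\cR^\theta\ge\delta I$ on $[\theta,T]$ for every $\theta$, and $\bar\cR\ge\delta I$ on $[0,T]$.
\end{lemma}
\begin{proof}
Fix $\theta<T$ and a bounded control $\eta$; in this proof $c$ may depend on $\eta$. Divide $[\theta,T]$ into intervals $[t_i,t_{i+1}]$ of length $\eps$. Let $X^i$ start from $0$ at time $t_i$ and be driven by $\eta$ until $t_{i+1}$, and by the feedback $\Theta$ afterwards. This control belongs to $\cU_{t_i}$. The process $v$ of Lemma \ref{sq}(i) equals $\eta-\Theta X^i$ on $[t_i,t_{i+1}]$ and vanishes afterwards. So that lemma and \eqref{coer} give, with $\zeta=|\Theta|+|\cG^\theta|$,
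\begin{equation}\label{p1}
\delta E\int_{t_i}^{t_{i+1}}|\eta|^2\,ds\le E\int_{t_i}^{t_{i+1}}\big(\langle\cR^\theta\eta,\eta\rangle+c\zeta|X^i|+c\zeta^2|X^i|^2\big)\,ds .
\end{equation}
Let $\rho_\eps$ be the $L^2(\Omega)$ norm of $\max_i\int_{t_i}^{t_{i+1}}\zeta^2ds$. By \eqref{fef} and dominated convergence, $\rho_\eps\to0$ as $\eps\to0$. Since $E\sup_{[t_i,t_{i+1}]}|X^i|^4\le c\eps^2$, the Cauchy--Schwarz inequality gives
\[
E\int_{t_i}^{t_{i+1}}\zeta^2|X^i|^2\,ds\le c\eps\rho_\eps,\qquad E\int_{t_i}^{t_{i+1}}\zeta|X^i|\,ds\le c\eps\rho_\eps^{1/2}.
\]
We sum \eqref{p1} over $i$ and let $\eps\to0$. This yields $E\int_\theta^T\langle(\cR^\theta-\delta I)\eta,\eta\rangle\,ds\ge0$ for every bounded $\eta$, which is the first claim. By \eqref{d2}, $\bar\cR\ge(\delta-c\eps)I$ on every interval of length $\eps$, and the second claim follows.
\end{proof}

For admissible $\Theta$ we can therefore define
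\begin{equation}\label{T}
\cT\Theta=\Theta-\bar\cR^{-1}\bar\cG=-\bar\cR^{-1}\big(\bar S+B^\top V+D^{j\top}(VC^j+Z^j)\big),
\end{equation}
where $\bar S_s=S(s,s)$. This is the right-hand side of \eqref{rv2}. If $\Theta\in\cA_K$, then $\|\cT\Theta\|_{2;0}\le c$.

\begin{definition}\label{sol}
An admissible feedback $\Theta$, together with the solutions $(P^\theta,M^\theta)$ of \eqref{rv1}, is a {\em solution} of the Riccati--Volterra equation if $\cT\Theta=\Theta$, or equivalently $\bar\cG=0$.
\end{definition}

Since $\Theta$ determines the other components, we also call $\Theta$ itself a solution.

\begin{proposition}\label{apriori}
Every solution satisfies $k_\Theta(0)\le c_0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{sq}(i) to $V$ with $u=0$ and $\tau=T$. Since $\bar\cG=0$ and $\bar\cR\ge0$, we get from \eqref{sde} and \eqref{wb}
\begin{align*}
\langle V_tx,x\rangle&\le E_t\Big(\langle G(T)X_T,X_T\rangle+\int_t^T\big\langle(Q(s,s)-w_s)X_s,X_s\big\rangle\,ds\Big)\\
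&\le c_0|x|^2\Big(1+\int_t^Tk_\Theta(s)\,ds\Big).
\end{align*}
On the other hand, $\langle V_tx,x\rangle=J(t;t,x;\Theta X)$ by Proposition \ref{diag}. Hence, by \eqref{coer},
\[
\frac\delta2E_t\int_t^T|\Theta_s\Phi_{t,s}x|^2\,ds\le\langle V_tx,x\rangle+c_0|x|^2 .
\]
Summing over a basis, we obtain $k_\Theta(t)\le c_0(1+\int_t^Tk_\Theta(s)\,ds)$ for all $t$. The function $k_\Theta$ is bounded, so Gronwall's lemma applies.
\end{proof}

\section{Proof of the main result}\label{sec6}

In this section, objects attached to a feedback $\Theta'$ carry a prime.

\begin{lemma}\label{tail}
Let $\Theta,\Theta'\in\cA_K$. Put $\Delta=\Theta'-\Theta$ and $\Sigma(t)=\int_t^T\|\Delta\|_{2;s}\,ds$. Then for every $t\in[0,T]$,
\begin{align}
\|w'-w\|_{1;t}&\le c\,\Sigma(t),\label{t1}\\
\|\cT\Theta'-\cT\Theta\|_{2;t}&\le c\big(\|V'-V\|_{\infty;t}+\|Z'-Z\|_{2;t}\big),\label{t2}\\
\|\cT\Theta'-\cT\Theta\|_{2;t}&\le c\big(\|\Delta\|_{2;0}+\|\bar\cG\|_{2;0}\big)\|\Delta\|_{2;t}+c\,\Sigma(t).\label{t3}
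\end{align}
\end{lemma}
\begin{proof}
Fix $s$, and apply Lemma \ref{sq}(ii) with $N=N'=\dot N(s,\cdot)$ and $\xi=\dot G(s)$. The curvature of these data is bounded by $c$, and the $\bmo$ norms of their residual and of $\Delta$ are at most $c$. So the free term has norm $\|\cdot\|_{1;s}$ at most $c\|\Delta\|_{2;s}$. By \eqref{lin1} on $[s,T]$,
\[
\|w'_s-w_s\|_\infty\le c\|\Delta\|_{2;s}.
\]
Integrating in $s$ gives \eqref{t1}.

From \eqref{T} we compute
\[
\bar\cR'(\cT\Theta'-\cT\Theta)=-B^\top(V'-V)-D^{j\top}\big((V'-V)(C^j+D^j\cT\Theta)+Z'^j-Z^j\big).
\]
Since $\bar\cR'\ge\delta I$ and $\|\cT\Theta\|_{2;0}\le c$, this gives \eqref{t2}.

Finally, by Lemma \ref{sq}(ii) applied to $\bar N$ and $\bar N'$, the process $V'-V$ solves $\LE(\Theta';0,F)$ with
\begin{equation}\label{F}
F=\Delta^\top\bar\cR\Delta+\Delta^\top\bar\cG+\bar\cG^\top\Delta+w-w' .
\end{equation}
By \eqref{t1}, $\|F\|_{1;t}$ is bounded by the right-hand side of \eqref{t3}. By Proposition \ref{lin}, the right-hand side of \eqref{t2} is at most $c\|F\|_{1;t}$.
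\end{proof}

\begin{remark}
Inequality \eqref{t3} plays the role of \cite[Lemma 6.1]{KR}. For $a<b$ we have $\Sigma(a)\le(b-a)\|\Delta\|_{2;a}+T\|\Delta\|_{2;b}$. Thus, on a fine partition, \eqref{t3} is a triangular system whose diagonal is small when $\Delta$ and $\bar\cG$ are small. The other coefficients are not small, so \eqref{t3} does not make $\cT$ a contraction in $\bmo$. In \cite{KR} such a system is resolved block by block. Below, an exponential weight does the same bookkeeping.
\end{remark}

\begin{proposition}\label{newton}
For every $K$ there is $\eps_K>0$, depending only on $K$ and $n,m,d,T,L,\delta$, with the following property. If $\Theta^0\in\cA_K$ has residual $\bar\cG^0$ with $\|\bar\cG^0\|_{2;0}\le\eps_K$, then the iterates $\Theta^{k+1}=\cT\Theta^k$ are admissible and converge in $\bmo$ to a solution $\Theta$. Moreover, $\|\Theta-\Theta^0\|_{2;0}\le c\|\bar\cG^0\|_{2;0}$.
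\end{proposition}
\begin{proof}
Let $r$ and $K'$ be given by Lemma \ref{open}(ii), and let $\mathbb B\subset\cA_{K'}$ be the closed ball in $\bmo$ with centre $\Theta^0$ and radius $r$. Put
\[
a_k(t)=\|\Theta^{k+1}-\Theta^k\|_{2;t},\qquad\alpha=a_0(0)\le\delta^{-1}\|\bar\cG^0\|_{2;0}.
\]
If $\Theta^k\in\mathbb B$, then by \eqref{T} its residual has $\bmo$ norm at most $ca_k(0)$. So by \eqref{t3} there is a constant $c_*$, determined by $K'$, such that whenever $\Theta^k,\Theta^{k+1}\in\mathbb B$,
\begin{equation}\label{rec}
a_{k+1}(t)\le c_*a_k(0)a_k(t)+c_*\int_t^Ta_k(s)\,ds,\quad t\in[0,T].
\end{equation}
Let $\beta=4c_*$, and choose $\eps_K$ so small that $\alpha e^{\beta T}\le\min\{r/2,1/(4c_*)\}$. We claim that
\begin{equation}\label{geo}
a_k(t)\le2^{-k}\alpha e^{\beta(T-t)},\quad t\in[0,T],\ k\ge0 .
\end{equation}
This is clear for $k=0$. Suppose that it holds up to $k$. Then $\|\Theta^i-\Theta^0\|_{2;0}\le2\alpha e^{\beta T}\le r$ for $i\le k+1$, so $\Theta^{k+2}$ is defined and \eqref{rec} applies. Since $c_*a_k(0)\le1/4$ and $c_*/\beta=1/4$,
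\[
a_{k+1}(t)\le\Big(\frac14+\frac14\Big)2^{-k}\alpha e^{\beta(T-t)} .
\]
This proves \eqref{geo}. Hence $\Theta^k$ converges in $\bmo$ to some $\Theta\in\mathbb B$ with $\|\Theta-\Theta^0\|_{2;0}\le2\alpha e^{\beta T}$. By \eqref{t3}, $\cT$ is continuous on $\mathbb B$, so $\cT\Theta=\Theta$.
\end{proof}

\begin{theorem}\label{main}
Assume \textnormal{(H1)--(H3)}. Then the Riccati--Volterra equation \eqref{rv1}--\eqref{rv2} has exactly one solution. It satisfies $\bar\cR\ge\delta I$ and
\[
k_\Theta(0)+\|\Theta\|_{2;0}+\sup_{0\le\theta\le T}\big(\|P^\theta\|_{\infty;0}+\|\Lambda^\theta\|_{2;0}\big)\le c_0 .
\]
\end{theorem}
\begin{proof}
The bounds follow from Propositions \ref{apriori} and \ref{lin} and Lemmas \ref{bmo} and \ref{pos}.

\textbf{Step 1. Existence.} For $\lambda\in[0,1]$ consider the weights
\[
N_\lambda=\lambda N+(1-\lambda)\diag(0,\delta I),\qquad G_\lambda=\lambda G .
\]
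They satisfy (H3) with the same $\delta$, and (H2) with $\max\{L,\delta\sqrt m\}$ in place of $L$. All the constants above are therefore uniform in $\lambda$. In particular, by Proposition \ref{apriori}, there is $K$ such that every solution, for every $\lambda$, belongs to $\cA_K$.

For a fixed $\Theta\in\cA_K$, the processes $w,V,Z$ depend affinely on $\lambda$, and so does the residual $\bar\cG_\lambda$. Hence
\[
\|\bar\cG_{\lambda'}-\bar\cG_\lambda\|_{2;0}=|\lambda'-\lambda|\,\|\bar\cG_1-\bar\cG_0\|_{2;0}\le c_1|\lambda'-\lambda|,
\]
where $c_1$ does not depend on $\Theta\in\cA_K$. If $\Theta$ is a solution for $\lambda$, then $\bar\cG_\lambda=0$. Proposition \ref{newton} then provides a solution for every $\lambda'$ with $|\lambda'-\lambda|\le\eps_K/c_1$. For $\lambda=0$ the feedback $\Theta=0$ is a solution. We reach $\lambda=1$ in finitely many steps.

\textbf{Step 2. Uniqueness.} Let $\Theta$ and $\Theta'$ be solutions, and use the notation of Lemma \ref{tail}. Since $\bar\cG=0$ and $\bar\cR\ge0$, the free term \eqref{F} satisfies $F\ge w-w'$. By \eqref{repf}, \eqref{fef}, \eqref{flow} and \eqref{t1}, we get $V'_t-V_t\ge-c\Sigma(t)I$. Exchanging $\Theta$ and $\Theta'$ gives the opposite bound, so
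\[
\|V'-V\|_{\infty;t}\le c\,\Sigma(t).
\]
Since $\|\Delta\|_{2;0}\le c$, we also have $\|F\|_{1;t}\le c(\|\Delta\|_{2;t}+\Sigma(t))$. By \eqref{lin2},
\[
\|Z'-Z\|_{2;t}^2\le c\,\Sigma(t)\big(\Sigma(t)+\|\Delta\|_{2;t}\big).
\]
Now $\Delta=\cT\Theta'-\cT\Theta$, so \eqref{t2} and Young's inequality give
\[
\|\Delta\|_{2;t}\le c\,\Sigma(t)=c\int_t^T\|\Delta\|_{2;s}\,ds,\quad t\in[0,T].
\]
By Gronwall's lemma, $\Delta=0$.
\end{proof}

\section{Equilibrium strategies}\label{sec7}

We now show that the solution is the unique equilibrium, for both usual definitions of this notion. The first uses spike variations, as in \cite{HJZ,Wa}.

\begin{definition}\label{eqdef}
An admissible feedback $\Theta$ is an {\em equilibrium} if the following holds for a.e.\ $t\in[0,T)$. For every $x\in\R^n$, every bounded $\FF_t$-measurable $\R^m$-valued $v$ and every sequence $\eps_k\downarrow0$,
\[
\liminf_{k\to\infty}\frac{J(t;t,x;u^{\eps_k})-J(t;t,x;u^0)}{\eps_k}\ge0\quad\text{a.s.}
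\]
Here $u^\eps=\Theta X^\eps+v\mathbf 1_{[t,t+\eps)}$, and $X^\eps$ is the corresponding state.
\end{definition}

Note that $u^\eps\in\cU_t$ by Lemma \ref{open}(i).

\begin{theorem}\label{eqthm}
Assume \textnormal{(H1)--(H3)}. The solution $\Theta$ of Theorem \ref{main} is the unique equilibrium. Moreover, there is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ and $t\le T-\eps$, and let $u\in\cU_t$ be any control with $u=\Theta X$ on $[t+\eps,T]$. Then
\begin{equation}\label{gain}
J(t;t,x;u)\ge J(t;t,x;u^0)-c_0\eps^2|x|^2\quad\text{a.s.}
\end{equation}
\end{theorem}
\begin{proof}
Let $\Theta$ be admissible, let $u=\Theta X$ on $[t+\eps,T]$, and put $v=u-\Theta X$. By Lemma \ref{sq}(i),
\begin{equation}\label{dev}
J(t;t,x;u)-J(t;t,x;u^0)=E_t\int_t^{t+\eps}\big(\langle\cR^t_sv_s,v_s\rangle+2\langle\cG^t_sX_s,v_s\rangle\big)\,ds .
\end{equation}
Suppose that $\Theta$ is the solution. Then $\|\cG^t\|_{2;t,t+\eps}\le c_0\eps$ by \eqref{d2}. By Lemma \ref{pos}, Young's inequality, \eqref{fef} and Lemma \ref{open}(i), the right-hand side of \eqref{dev} is at least
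\[
\frac\delta2E_t\int_t^{t+\eps}|v|^2\,ds-c_0\eps^2\Big(|x|^2+E_t\int_t^{t+\eps}|v|^2\,ds\Big).
\]
For small $\eps$ this gives \eqref{gain}. In particular, $\Theta$ is an equilibrium.

Conversely, let $\Theta$ be an equilibrium. By the Lebesgue differentiation theorem for $L^2(\Omega)$-valued functions, for a.e.\ $t$ we have $\bar\cG_t\in L^2(\Omega)$ and
\[
\frac1\eps E\int_t^{t+\eps}\big(|\bar\cR_s-\bar\cR_t|^2+|\bar\cG_s-\bar\cG_t|^2\big)\,ds\to0 .
\]
By \eqref{d2}, the same holds with $\cR^t_s,\cG^t_s$ in place of $\bar\cR_s,\bar\cG_s$. Fix such a $t$ at which the condition of Definition \ref{eqdef} holds, and fix $x$ and $v$ as there.

On $[t,t+\eps]$, the state $X^\eps$ agrees with the state $X$ driven by $\Theta X+v$ on all of $[t,T]$. By Lemma \ref{open}(i) and dominated convergence, $X_s\to x$ in $L^2(\Omega)$ as $s\downarrow t$. Hence, by \eqref{dev} and the Cauchy--Schwarz inequality,
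\[
\frac{J(t;t,x;u^\eps)-J(t;t,x;u^0)}{\eps}\to\langle\bar\cR_tv,v\rangle+2\langle\bar\cG_tx,v\rangle\quad\text{in }L^1(\Omega).
\]
The convergence holds a.s.\ along a sequence, so the limit is nonnegative. Choose a constant $\gamma>0$ with $\gamma\bar\cR_t\le I$, and take $v=-\gamma\bar\cG_tx/(1+|\bar\cG_tx|)$. Then the limit is strictly negative on $\{\bar\cG_tx\ne0\}$. Thus $\bar\cG_t=0$ a.s.\ for a.e.\ $t$. So $\Theta$ is a solution, and Theorem \ref{main} applies.
\end{proof}

The second definition is Yong's \cite{Y1,Y2}, where the equilibrium is a limit of equilibria of finite games. Let $\pi$ be a partition $0=t_0<\dots<t_p=T$ with mesh $|\pi|$. The $i$-th agent uses the weights with $\theta=t_i$ and controls the system on $[t_i,t_{i+1})$.

\begin{definition}
An admissible feedback $\Theta^\pi$ is a {\em $\pi$-equilibrium} if, for all $i<p$ and $x\in\R^n$, it minimizes $EJ(t_i;t_i,x;u)$ over the controls $u\in\cU_{t_i}$ with $u=\Theta^\pi X$ on $[t_{i+1},T]$.
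\end{definition}

\begin{theorem}\label{games}
Assume \textnormal{(H1)--(H3)}, and let $\Theta$ be the solution of Theorem \ref{main}. For every partition $\pi$ there is exactly one $\pi$-equilibrium, and
\[
\|\Theta^\pi-\Theta\|_{2;0}\le c_0|\pi|^{1/2}.
\]
\end{theorem}
\begin{proof}
In this proof $\Phi,P^\theta,\cG^\theta,\bar\cG$ are attached to $\Theta^\pi$, and $k=k_{\Theta^\pi}$.

\textbf{Step 1.} An admissible $\Theta^\pi$ is a $\pi$-equilibrium if and only if
\begin{equation}\label{pi}
\cG^{t_i}=0\quad\text{on }[t_i,t_{i+1}),\qquad i=0,\dots,p-1 .
\end{equation}
Sufficiency follows from \eqref{dev} and Lemma \ref{pos}. For necessity, take $u=\Theta^\pi X+\gamma v$ in \eqref{dev}, with $v$ bounded and supported in $[t_i,t_{i+1})$, and differentiate at $\gamma=0$. This gives $E\int_{t_i}^{t_{i+1}}\langle\cG^{t_i}_s\Phi_{t_i,s}x,v_s\rangle\,ds=0$ for all $x$ and $v$. Since $\Phi$ is invertible, \eqref{pi} follows.

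We solve \eqref{pi} by backward induction. Suppose that $\Theta^\pi$ is known and admissible on $[t_{i+1},T]$. By \eqref{repf}, it determines the bounded matrix $P^{t_i}_{t_{i+1}}$. Condition \eqref{pi} for the index $i$ is then the Riccati--Volterra equation on $[t_i,t_{i+1}]$ with the weights $N(t_i,\cdot)$ and $P^{t_i}_{t_{i+1}}$, which do not depend on $\theta$. These weights satisfy (H3): apply \eqref{coer} to controls that follow $\Theta^\pi$ after $t_{i+1}$. So Theorem \ref{main} determines $\Theta^\pi$ uniquely on $[t_i,t_{i+1})$. By \eqref{flow}, the concatenated feedback is admissible on $[t_i,T]$.

\textbf{Step 2.} We show that $k(0)\le c_0$. Let $t\in[t_i,t_{i+1})$, and let $X$ solve \eqref{state} with $u=0$. By Lemmas \ref{sq}(i) and \ref{pos} and by \eqref{pi},
\[
\langle P^{t_i}_tx,x\rangle\le E_t\Big(\big\langle P^{t_i}_{t_{i+1}}X_{t_{i+1}},X_{t_{i+1}}\big\rangle+L\int_t^{t_{i+1}}|X_s|^2\,ds\Big).
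\]
By \eqref{wb}, $P^{t_i}_{t_{i+1}}\le P^{t_{i+1}}_{t_{i+1}}+c_0(t_{i+1}-t_i)(1+k(t_{i+1}))I$. We repeat these two steps on the later intervals along the same trajectory $X$, and then use \eqref{sde}. The result is
\[
\langle P^{t_i}_tx,x\rangle\le c_0|x|^2\Big(1+\sum_{l=i}^{p-1}(t_{l+1}-t_l)k(t_{l+1})\Big).
\]
By \eqref{coer}, it follows that $k(t_i)\le c_0(1+\sum_{l\ge i}(t_{l+1}-t_l)k(t_{l+1}))$. The discrete Gronwall lemma gives $k(0)\le c_0$.

\textbf{Step 3.} By Step 2, \eqref{d2} and \eqref{pi}, we have $\|\bar\cG\|_{2;t_i,t_{i+1}}\le c_0(t_{i+1}-t_i)$. Therefore
\[
\|\bar\cG\|_{2;0}^2\le\sum_{i=0}^{p-1}\|\bar\cG\|_{2;t_i,t_{i+1}}^2\le c_0|\pi| .
\]
If $|\pi|$ is small enough, Proposition \ref{newton} provides a solution within distance $c_0|\pi|^{1/2}$ of $\Theta^\pi$, and by uniqueness this solution is $\Theta$. For the remaining partitions $|\pi|$ is bounded below, and the estimate follows from Step 2 and Lemma \ref{bmo}.
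\end{proof}

\end{document}
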